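\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Endo}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\chr}{\mathrm{char}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\tilde{\mathcal{P}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Algebras whose modules are all periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recently, Enomoto has found an algebra that is not periodic although its simple modules are, which disproves the periodicity conjecture. We show that periodicity of {\it all} indecomposable nonprojective modules does force an algebra to be periodic, provided that the (algebraically closed) ground field has positive characteristic or the algebra is positively graded. The proof produces nonperiodic modules from two-term complexes in an orbit category. Under the same proviso, we deduce the periodicity conjecture for all tame symmetric algebras, with no appeal to a classification. For the remaining algebras in characteristic zero, we reduce the question to the innerness of one nilpotent derivation.
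\end{abstract}

\maketitle

\section{Introduction}

A recent preprint of Enomoto \cite{En} has changed the picture of periodicity for finite-dimensional algebras. An algebra $A$ is {\it periodic} if $\Omega^n_{A^e}(A) \cong A$ as bimodules for some $n \geq 1$, and there are easy implications
$$A \mbox{ is periodic} \ \Longrightarrow\ \mbox{all nonprojective indecomposables are periodic} \ \Longrightarrow\ \mbox{all simples are periodic.}$$
Green, Snashall and Solberg showed that the last condition makes $A$ periodic up to a twist by an automorphism \cite{GSS}. The {\it periodicity conjecture} of Erdmann and Skowro\'nski asserted that the three conditions are equivalent \cite{ES1, ES2}. Enomoto's counterexample has dimension $36$, and its simple modules have period four. However, it also has nonperiodic modules, so what it refutes is the converse of the second implication. The converse of the first is untouched: {\it must an algebra be periodic if all of its modules are?}

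The known positive results concern particular classes of algebras, and rest on knowing the members of the class. They cover finite representation type \cite{Du1}, polynomial growth \cite{BES}, blocks of group algebras \cite{ES2}, and algebras of generalized quaternion type with a $2$-regular quiver \cite{ES3}. For trivial extensions, Chan, Darp\"o, Iyama and Marczinzik have translated the conjecture into a question about fractionally Calabi-Yau algebras \cite{CDIM}. Our aim here is an argument that works in every representation type. Assuming that the ground field has positive characteristic, or else that $A$ is positively graded, we prove
\begin{itemize}
\item $A$ is periodic if and only if all its indecomposable nonprojective modules are periodic;
\item if $A$ is tame and symmetric, then $A$ is periodic if and only if its simple modules are periodic.
\end{itemize}
We do not settle these statements for algebras in characteristic zero that have no positive grading. For those, we prove that the twisting automorphism can be taken unipotent. Note also that there is nothing to prove over $\overline{\mathbb{F}}_p$, where every automorphism has finite order. The difficulty, in any characteristic, lies in scalars of infinite multiplicative order.

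The method bears some resemblance to Dugas's construction of derived equivalences \cite{Du2}. He studies a triangle $X \stackrel{f}{\rightarrow} M \rightarrow Y \rightarrow X[1]$ in an orbit category, where the maps to all shifts of $M$ are visible at once. He computes the endomorphisms of $Y$ from those of the two-term complex $X \rightarrow M$, and uses Nakayama duality to turn information about maps in one direction into information about maps in the other. In his setting $f$ is an approximation, and the two-term complex is rigid. Similar devices appear here, for the opposite purpose: we arrange that $f$ carries exactly one parameter, which the syzygy functor is forced to move. The resulting modules generalize the nonperiodic modules of Schulz \cite{Sc} and Erdmann \cite{Er}, and are modules of the second kind in the sense of Dowbor and Skowro\'nski \cite{DS}.

The sections are arranged as follows. Section 2 recalls the theorem of Green, Snashall and Solberg and attaches an algebraic group to the twist. Section 3 contains the lemmas we need on the gradings that this group defines. The construction and the main result (Theorem 4.2) are in Section 4. In Section 5 we treat tame symmetric algebras (Theorem 5.1), local algebras and endomorphism rings of cluster-tilting objects. Section 6 gives examples, and Section 7 describes what is left in characteristic zero.

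\vspace{2mm}
Throughout, $k$ is an algebraically closed field and $A$ is a finite-dimensional $k$-algebra that is basic, connected and not semisimple. We write $J$ for its radical and fix a complete set of primitive orthogonal idempotents $e_1, \ldots, e_s$, with projectives $P_i = e_iA$ and simples $S_i$. Modules are finite-dimensional right modules, maps are composed from right to left, and $D = \Hom_k(-,k)$. A module $M$ is {\it periodic} if $\Omega^m M \cong M$ for some $m \geq 1$. We call $A$ {\it positively graded} if it has a grading $A = \oplus_{d \geq 0} A_d$ with $A_0$ semisimple, and we then take the $e_i$ in $A_0$. Generation in degree $1$ is not required.

\section{Background on periodicity}

For an automorphism $\sigma$ of $A$ and a module $M$, let $M_\sigma$ be $M$ with the action $m \cdot a = m\sigma(a)$. In particular we have a bimodule $A_\sigma$, and $M \otimes_A A_\sigma \cong M_\sigma$. The bimodule $A_\sigma$ depends only on $\sigma$ modulo the group $\Inn(A)$ of inner automorphisms, and it is isomorphic to $A$ exactly when $\sigma$ is inner.

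\begin{therm}[Green, Snashall, Solberg \cite{GSS}] The simple $A$-modules are all periodic if and only if $\Omega^n_{A^e}(A) \cong A_\sigma$ for some $n \geq 1$ and some automorphism $\sigma$. In this case $A$ is self-injective.
\end{therm}

Suppose that these conditions hold. Then $\Omega^{mn}_{A^e}(A) \cong A_{\sigma^m}$ for all $m \geq 1$. Tensoring with the bimodule resolution gives $\Omega^n M \cong M_\sigma$ for each module $M$ without projective summands.

Passing to a power of $\sigma$ and composing with an inner automorphism, we may assume that $n$ is even and that $\sigma$ fixes every $e_i$. Let $Z$ be the Zariski closure of $\langle \sigma \rangle$ in the linear algebraic group $\Aut(A)$. After passing to a further power, $Z$ is connected. We then call $(n,\sigma)$ a {\it twisted period} of $A$. Since $Z$ is connected and commutative, it is the product $Z_s \times Z_u$ of a torus and a unipotent group. Moreover, $\langle \sigma^m \rangle$ is dense in $Z$ for each $m \geq 1$.

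\begin{lemma} Let $(n,\sigma)$ be a twisted period of $A$.
\begin{enumerate}
\item $A$ is periodic if and only if $Z \subseteq \Inn(A)$.
\item An indecomposable nonprojective module $M$ is periodic if and only if $M_z \cong M$ for all $z \in Z$.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.} The subgroup $\Inn(A)$ is closed, being the image of $A^\times$. The subgroup $\{z \in Z \mid M_z \cong M\}$ is the preimage of the orbit of $M$ under a morphism from $Z$ to a module variety. It is therefore constructible, and so closed. If $A$ (resp.\ $M$) has period $m$, then $\sigma^m$ lies in the first (resp.\ second) of these subgroups, and hence so does all of $Z$. For the converses, take $z = \sigma$. $\Box$\\

We use without comment that minimal projective resolutions of $\ZZ$-graded modules can be chosen graded \cite{GG}.

\begin{lemma} If $A$ is positively graded and its simple modules are periodic, then it has a twisted period $(n,\sigma)$ for which $Z$ consists of graded automorphisms.
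\end{lemma}

\noindent
{\it Proof.} Start with any twisted period, and give $B = \Omega^n_{A^e}(A)$ its grading. As a left module $Be_i \cong Ae_i$, so $Be_i$ is generated by a homogeneous element $b_i \in e_iBe_i$. Then $b = \sum b_i$ is a free generator of $B$ on the left. The rule $ba = \sigma'(a)b$ defines an algebra endomorphism $\sigma'$ that fixes each $e_i$. It is injective because $B$ is faithful on the right. Thus $\sigma'$ is an automorphism and $B \cong A_{\sigma'}$.

On $e_iAe_j$, the map $\sigma'$ is homogeneous of degree $\deg b_i - \deg b_j$. It is also a bijection of this finite-dimensional space, so the degree is $0$ whenever the space is nonzero. Hence $\sigma'$ is graded. A suitable power of it gives the required twisted period, since the graded automorphisms form a closed subgroup. $\Box$

\section{Technical necessities for graded algebras}

In this section $A$ is self-injective. A $\ZZ$-grading of $A$ with all $e_i \in A_0$ is the same thing as a one-parameter group of automorphisms $\theta_t$ ($t \in k^\times$) that fix the $e_i$, where $\theta_t(a) = t^da$ for $a \in A_d$. Degrees of both signs are allowed. For a graded module $M$ we define $M(d)$ by $M(d)_j = M_{j-d}$, we place $S_i$ in degree $0$, and we write $\hom$ for the maps of degree $0$. We will twice use the fact that
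\begin{equation} M \longrightarrow M_{\theta_t}, \qquad m \mapsto t^{\deg m}m \end{equation}
is an isomorphism of modules.

Our first lemma says that a grading which comes from the twist is not shifted by a full period. Its proof is a form of the Eckmann-Hilton argument (cf.\ \cite{SA}).

\begin{lemma} Let $(n,\sigma)$ be a twisted period of $A$, and grade $A$ by a one-parameter subgroup $\theta$ of $Z$. Then $\Omega^n S_i \cong S_i$ as graded modules for every $i$.
\end{lemma}

\noindent
{\it Proof.} Put $S = S_i$, and note that $S_z = S$ for all $z \in Z$. Twisting therefore gives an action $x \mapsto x_z$ of $Z$ on $\Ext^n_A(S,S)$. This action is rational, as one sees from the bar resolution. The space is one-dimensional, since $\Omega^nS \cong S$.

The first $n$ terms of the minimal bimodule resolution define a morphism $u : A \rightarrow A_\sigma[n]$ in the derived category of bimodules. Tensoring with $u$ gives morphisms $u_M : M \rightarrow M_\sigma[n]$ that are natural in $M \in D^b(A)$, and $u_{M[n]} = u_M[n]$ because $n$ is even. Let $\C$ be the stable category of $A$, and consider the endomorphism ring
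$$\tC(S,S) = \oplus_{j \in \ZZ}\, \C(S,S[j])$$
of $S$ in the orbit category $\tC = \C/[1]$. The element $u_S \in \Ext^n_A(S,S)$ is a unit of this ring, because it is represented by an exact sequence whose middle terms are projective. Naturality gives $u_S\, x = x_\sigma\, u_S$ for all $x \in \Ext^n_A(S,S)$. Taking $x = u_S$ and cancelling, we find $(u_S)_\sigma = u_S$. So $\sigma$, and with it $Z$, acts trivially on $\Ext^n_A(S,S)$.

The minimal graded resolution of $S$ gives an exact sequence
$$0 \rightarrow S(d) \rightarrow Q_{n-1} \rightarrow \cdots \rightarrow Q_0 \rightarrow S \rightarrow 0$$
for some $d$, and its class spans $\Ext^n_A(S,S)$. The maps (3.1) form an isomorphism from this sequence to its twist by $\theta_t$, which is $1$ on $S$ and $t^d$ on $S(d)$. As $\theta_t$ fixes the class, $t^d = 1$ for all $t$. Hence $d = 0$. $\Box$\\

Now fix any $\ZZ$-grading of $A$ with all $e_i \in A_0$. Let $\cP$ be the set of graded modules $P_i(d)$, so that $\hom(P_j(d'),P_i(d)) = (e_iAe_j)_{d'-d}$. The graded Nakayama functor induces a permutation $\nu$ of $\cP$ that commutes with the shift $(1)$. Here $\nu P$ is the injective envelope of the top of $P$, and
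\begin{equation} \hom(P, \nu Q) \cong D\hom(Q,P), \qquad \hom(\nu Q, \nu P) \cong \hom(Q,P). \end{equation}

Let $r$ be the order of the Nakayama permutation, so that $\nu^r P = P(g_P)$ for an integer $g_P$ that depends only on the vertex of $P$. If $\hom(Q,P) \neq 0$, then applying powers of $\nu^r$ shows that $\hom(Q, P(m(g_P - g_Q))) \neq 0$ for all $m$. This forces $g_P = g_Q$. Since $A$ is connected, $g_P$ is a constant $g$, and we put $\gamma = g/r$.

By a {\it height function} we mean a map $h : \cP \rightarrow \QQ$ with
$$h(P(1)) = h(P) + 1 \quad \mbox{and} \quad h(\nu P) = h(P) + \gamma.$$
One example is $h(P) = \frac{1}{r}\sum_{m=0}^{r-1} h_0(\nu^mP)$, where $h_0(P_i(d)) = d$. For a height function $h$ we set
$$c^+ = \max\, (h(Q) - h(P)), \qquad c^- = \max\, (h(P) - h(Q)),$$
both maxima being taken over the pairs $(Q,P)$ with $\hom(Q,P) \neq 0$. Up to shift there are finitely many such pairs, and the pairs $(P,P)$ show that $c^\pm \geq 0$. By (3.2), these pairs are permuted by $(Q,P) \mapsto (P,\nu Q)$, which gives
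\begin{equation} c^- = c^+ + \gamma. \end{equation}

\begin{lemma} Suppose that, for some $n \geq 1$, we have $\Omega^nS_i \cong S_i$ as graded modules for all $i$. If $c^+ = 0$ or $c^- = 0$ for some height function, then every $\theta_t$ is inner.
\end{lemma}

\noindent
{\it Proof.} Assign to a graded simple module the height of its projective cover. Assume that $c^- = 0$. The case $c^+ = 0$ is the same with the inequalities reversed.

The top of $Q$ is a composition factor of $P$ only if $\hom(Q,P) \neq 0$, and then $h(Q) \geq h(P)$. It is a composition factor of $\nu P$ only if $\hom(P,Q) \neq 0$, and then $h(Q) \leq h(P)$. Thus $\Omega$ preserves any lower bound on the heights of the composition factors of a module, and $\Omega^{-1}$ preserves any upper bound. For a graded simple module $S$ we have $\Omega S \cong \Omega^{1-n}S$. So all composition factors of $\Omega S$ have the same height as $S$, and $c^+ = 0$ as well.

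It follows that $e_iAe_j$ is concentrated in degree $h(P_i) - h(P_j)$. By connectedness the numbers $w_i = h(P_i) - h(P_1)$ are integers, and $\theta_t$ is conjugation by $\sum t^{w_i}e_i$. $\Box$\\

The last lemma is the linear programming duality that underlies minimum cycle means in weighted digraphs (cf.\ \cite{Ka}). We need it in a $\nu$-invariant form.

\begin{lemma} There are a height function $h$, an integer $\ell \geq 1$ with $\ell c^+ \in \ZZ$, and a sequence $(R_m)_{m \in \ZZ}$ in $\cP$ such that, for all $m$,
$$\hom(R_m,R_{m+1}) \neq 0, \qquad h(R_m) - h(R_{m+1}) = c^+, \qquad R_{m+\ell} = R_m(-\ell c^+).$$
\end{lemma}

\noindent
{\it Proof.} The height functions form a nonempty finite-dimensional affine space over $\QQ$. On this space $c^+$ is a maximum of finitely many affine functions and is bounded below, so it attains a minimum at some $h$. Call $(Q,P)$ {\it tight} if $\hom(Q,P) \neq 0$ and $h(Q) - h(P) = c^+$.

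Suppose that the chains of tight pairs have bounded length, and let $\rho(Q)$ be the greatest length of such a chain starting at $Q$. Then $\rho$ is invariant under $(1)$ and $\nu$, so $h' = h - \epsilon\rho$ is a height function for each $\epsilon \in \QQ$. For a tight pair we have $\rho(Q) \geq \rho(P) + 1$, and so $h'(Q) - h'(P) \leq c^+ - \epsilon$ when $\epsilon > 0$. For the other pairs with $\hom(Q,P) \neq 0$, the inequality $h'(Q) - h'(P) < c^+$ holds once $\epsilon$ is small. This contradicts the minimality of $c^+$.

Hence there is a chain of $s$ tight pairs. Two of its $s+1$ terms are shifts of each other, say $\ell$ steps apart, and comparing heights shows that the shift is $-\ell c^+$. Repeating this segment in both directions gives the sequence. $\Box$

\section{From periodic modules to periodic algebras}

We now build a module that is moved by the grading automorphisms. Periodicity plays no part in this step. The maps of largest height difference all point one way, and Nakayama duality reverses every second one to give a zigzag.

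\begin{propos} Let $A$ be self-injective and $\ZZ$-graded, and choose $h$ as in Lemma 3.3. If $c^+ > 0$ and $c^- > 0$, then there is an $A$-module $Y$ such that $Y_{\theta_t} \cong Y$ for only finitely many $t \in k^\times$.
\end{propos}

\noindent
{\it Proof.} For $m \in \ZZ$ define
$$X_m = \nu^m R_{-2m}, \qquad M_m = \nu^m R_{1-2m}.$$
By (3.2), we have
$$\hom(X_m,M_m) \cong \hom(R_{-2m},R_{1-2m}) \neq 0, \qquad \hom(X_m,M_{m+1}) \cong D\hom(R_{-2m-1},R_{-2m}) \neq 0.$$
Put $L = c^+ + c^-$, which equals $2c^+ + \gamma$ by (3.3). Then
$$h(X_m) = h(R_0) + mL, \qquad h(M_m) = h(R_0) - c^+ + mL.$$
A nonzero map $Q \rightarrow P$ requires $-c^- \leq h(Q) - h(P) \leq c^+$, and $L$ is strictly larger than both $c^+$ and $c^-$. Therefore
\begin{equation} \begin{array}{ll} \hom(X_m,X_{m'}) = 0 = \hom(M_m,M_{m'}) & \mbox{unless } m' = m, \\ \hom(X_m,M_{m'}) = 0 & \mbox{unless } m' \in \{m, m+1\}. \end{array} \end{equation}

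Choose a common multiple $q \geq 2$ of $r$ and $\ell$. Then $N = qL = q\gamma + 2qc^+$ is a positive integer, and $X_{m+q} = X_m(N)$ and $M_{m+q} = M_m(N)$. We pass to the orbit category $\tP$ of the graded projectives modulo the shift $(N)$, in which
$$\tP(Q,P) = \oplus_{j \in \ZZ} \hom(Q,P(jN)).$$
These are just the maps of $\ZZ/N$-graded modules. Set $X = \oplus_{m=0}^{q-1}X_m$ and $M = \oplus_{m=0}^{q-1}M_m$. By (4.1),
\begin{equation} \Endo_{\tP}(X) = \prod_{m=0}^{q-1} \hom(X_m,X_m), \qquad \Endo_{\tP}(M) = \prod_{m=0}^{q-1} \hom(M_m,M_m), \end{equation}
and each factor is a local algebra with residue field $k$.

Pick nonzero maps $a_m : X_m \rightarrow M_m$ and $b_m : X_m \rightarrow M_{m+1}$ for $0 \leq m < q$. For $\lambda \in k^\times$, let $f_\lambda \in \tP(X,M)$ be the map whose components are
$$a_0, \ldots, a_{q-1}, \qquad b_0, \ldots, b_{q-2}, \qquad \lambda b_{q-1} : X_{q-1} \rightarrow M_q = M_0(N).$$
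Let $Y_\lambda$ be its cokernel, which is a $\ZZ/N$-graded module. Each component joins two projectives of different heights. Hence the image of $f_\lambda$ lies in $MJ$, and $M \rightarrow Y_\lambda$ is a projective cover.

We claim that the $Y_\lambda$ are pairwise nonisomorphic as $\ZZ/N$-graded modules. An isomorphism $Y_\lambda \rightarrow Y_\mu$ lifts to a map of two-term complexes. This is a pair $\alpha \in \Endo_{\tP}(X)$, $\beta \in \Endo_{\tP}(M)$ with $\beta f_\lambda = f_\mu\alpha$, and $\beta$ is invertible. Writing $\alpha = (\alpha_m)$ and $\beta = (\beta_m)$ as in (4.2), we obtain
$$\beta_ma_m = a_m\alpha_m \ \ (m < q), \qquad \beta_{m+1}b_m = b_m\alpha_m \ \ (m < q-1), \qquad \lambda\beta_0b_{q-1} = \mu\, b_{q-1}\alpha_{q-1}.$$
Suppose that $\beta'v = v\alpha'$, where $v \neq 0$ and where $\alpha'$ and $\beta'$ lie in local algebras and have residues $\bar{\alpha}', \bar{\beta}' \in k$. The operator $v' \mapsto \beta'v' - v'\alpha'$ is the sum of the scalar $\bar{\beta}' - \bar{\alpha}'$ and a nilpotent operator. It kills $v$, so $\bar{\alpha}' = \bar{\beta}'$. The first two sets of equations thus show that all $\alpha_m$ and $\beta_m$ have the same residue, which is nonzero. The last equation then gives $\lambda = \mu$, as claimed.

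Next, a given module $W$ underlies only finitely many isomorphism classes of $\ZZ/N$-graded modules. Indeed, $W \otimes_k k[\ZZ/N]$ is a $\ZZ/N$-graded module that depends only on $W$. For any $\ZZ/N$-grading of $W$ it is isomorphic to $\oplus_{j \in \ZZ/N}W(j)$, and so the Krull-Schmidt theorem applies. In particular, $Y_\lambda \cong Y_1$ as ungraded modules for only finitely many $\lambda$.

Finally, regard $f_\lambda$ as a map between the $\ZZ$-graded modules $X$ and $M$. All its components have degree $0$, except for the last, which has degree $-N$. Conjugation by the isomorphisms (3.1) therefore takes $f_{t^N}$ to $f_1$, so that $(Y_1)_{\theta_t} \cong Y_{t^N}$. Thus $Y = Y_1$ has the required property. $\Box$

\begin{therm} Suppose that every indecomposable nonprojective $A$-module is periodic. Then there are $n \geq 1$ and a unipotent automorphism $\sigma$, inducing the identity on $A/J^2$, such that $\Omega^n_{A^e}(A) \cong A_\sigma$. Furthermore, $A$ is periodic in each of the following cases:
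\begin{enumerate}
\item $\chr\ k > 0$;
\item $A$ is positively graded.
\end{enumerate}
\end{therm}

\noindent
{\it Proof.} A periodic module embeds in a projective module, so an indecomposable injective module must be projective. Thus $A$ is self-injective. Since $A$ is connected and not semisimple, no simple module is projective, and Theorem 2.1 provides a twisted period $(n,\sigma)$. The group $Z$ fixes each $P_i$ up to isomorphism. Together with Lemma 2.2(2), this gives
\begin{equation} W_z \cong W \quad \mbox{for all modules } W \mbox{ and all } z \in Z. \end{equation}

Let $\theta$ be a one-parameter subgroup of $Z_s$. Grade $A$ by $\theta$, and choose $h$ as in Lemma 3.3. By (4.3) and Proposition 4.1, one of $c^+$ and $c^-$ is zero. By Lemma 3.1 the hypothesis of Lemma 3.2 holds, and so every $\theta_t$ is inner. A torus is generated by its one-parameter subgroups, whence $Z_s \subseteq \Inn(A)$. Writing $\sigma = \sigma_s\sigma_u$ with $\sigma_s \in Z_s$ and $\sigma_u \in Z_u$, we conclude that
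$$\Omega^n_{A^e}(A) \cong A_{\sigma_u}.$$

Now apply (4.3) to $W = A/I$ for a two-sided ideal $I$, and compare annihilators. This shows that $\sigma_u$ stabilizes every ideal of $A$. Each subspace of $e_i(J/J^2)e_j$ is an ideal of $A/J^2$, so $\sigma_u$ acts on $e_i(J/J^2)e_j$ as a scalar. The scalar is $1$ because $\sigma_u$ is unipotent. Since $\sigma_u$ also fixes the $e_i$, the first assertion follows.

In case (1), the unipotent automorphism $\sigma_u$ has finite order, and so $A$ is periodic. In case (2), we choose the twisted period as in Lemma 2.3, so that $\sigma_u$ respects the given positive grading. For every subspace $V$ of $e_iA_de_j$, the sum $V \oplus A_{>d}$ is an ideal, and hence $\sigma_u(V) = V$. As before, $\sigma_u$ acts on $e_iA_de_j$ as the scalar $1$. Thus $\sigma_u$ is the identity and $A$ is periodic. $\Box$\\

\noindent
{\bf Remarks.} (1) Suppose that $\chr\ k > 0$ and that $A$ has periodic simple modules but is not periodic. The proof then locates a nonperiodic module: it is a summand of $Y_1$, for any one-parameter subgroup of $Z_s$ that is not inner. Since $\Omega^{mn}$ acts by twisting with $\sigma^m$, the syzygies of this summand include infinitely many nonisomorphic modules of one dimension. So the nonperiodic modules in \cite{En} are not an accident of that example.

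\vspace{1mm}
(2) Both the hypothesis and the conclusion ``$A$ is periodic'' are invariant under derived equivalences of self-injective algebras \cite{Ri, ES1}. Case (2) therefore extends to every self-injective algebra that is derived equivalent to a positively graded self-injective algebra. In particular, it passes from one side to the other of an exchange of self-injective endomorphism rings as in Theorem 4.1 of \cite{Du2}.

\vspace{1mm}
(3) Had we given each $X_m$ its own copies of $M_m$ and $M_{m+1}$, and used bases of the two $\hom$-spaces, then (4.1) would have produced a left $\add(M)$-approximation of $X$ in $\tP$, as in \cite{Du2}. That complex is $\ZZ$-gradable and cannot detect $\theta$. The parameter $\lambda$ appears only when neighboring copies are identified.

\section{Applications to symmetric algebras}

We turn to situations in which periodicity of the simple modules is enough. We count finite representation type as tame. The one fact that we need about tame algebras is a theorem of Crawley-Boevey \cite{CB}: in each dimension, all but finitely many isomorphism classes of indecomposable modules $W$ satisfy $\tau W \cong W$.

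\begin{therm} Let $A$ be a tame symmetric algebra, or more generally a tame self-injective algebra whose Nakayama automorphism has finite order modulo $\Inn(A)$. If the simple $A$-modules are periodic, then so is every indecomposable nonprojective module. Consequently, $A$ is periodic if $\chr\ k > 0$ or if $A$ is positively graded.
\end{therm}

\noindent
{\it Proof.} Let $(n,\sigma)$ be a twisted period, and suppose that the $m$-th power of the Nakayama automorphism is inner. For an indecomposable nonprojective module $W$ we have $\tau W \cong \Omega^2\nu W$, and $\nu$ commutes with $\Omega$. Hence
$$\tau^{mn}W \cong \Omega^{2mn}W \cong W_{\sigma^{2m}}.$$
Twisting by $\sigma^{2m}$ permutes the isomorphism classes of indecomposable nonprojective modules of any given dimension. By Crawley-Boevey's theorem it fixes all but finitely many of them, so its orbits are finite. Thus each of these modules is periodic, and Theorem 4.2 applies. $\Box$\\

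Recall from \cite{ES3} that an algebra is of {\it generalized quaternion type} if it is symmetric, tame and representation-infinite, and its simple modules have period four. The periodicity theorem of \cite{ES3} assumes that the quiver is $2$-regular, and is obtained by classifying such algebras. Theorem 5.1 needs no condition on the quiver, although it does not determine the period.

\begin{coro} In positive characteristic, every algebra of generalized quaternion type is periodic.
\end{coro}

For local algebras no assumption on the representation type is needed, since Lenzing's trace argument \cite{Le} rules out the torus directly.

\begin{propos} Let $A$ be local, and suppose that its simple module is periodic. Then $A$ is periodic if $\chr\ k > 0$, or if $A$ has a positive grading that is generated in degree $1$.
\end{propos}

\noindent
{\it Proof.} Let $(n,\sigma)$ be a twisted period, chosen as in Lemma 2.3 in the graded case. There is an exact sequence of bimodules
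$$0 \rightarrow A_\sigma \rightarrow F_{n-1} \rightarrow \cdots \rightarrow F_0 \rightarrow A \rightarrow 0$$
with each $F_j$ a direct sum of copies of $A \otimes_k A$. All its terms are projective as right modules. For $a \in J$, take the Hattori-Stallings trace in $A/[A,A]$ of left multiplication by $a$ on each term. This trace is zero on $A \otimes_k A$, because $a$ is nilpotent. On the two end terms it is the class of $\sigma^{-1}(a)$ and of $a$, respectively.

The alternating sum of the traces vanishes and $n$ is even, so $\sigma^{-1}(a) - a \in [A,A] \subseteq J^2$. Thus $\sigma$ induces the identity on $A/J^2$. It is then unipotent, and has finite order if $\chr\ k > 0$. In the graded case it fixes the generators and is the identity. $\Box$\\

Dugas has shown that endomorphism rings of cluster-tilting objects inherit periodicity from a periodic suspension functor \cite{Du3}. Theorem 4.2 lets us assume periodicity one object at a time, and it needs no enhancement of the category. Here $T$ is {\it cluster-tilting} in $\C$ if
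$$\add(T) = \{X \mid \C(T,X[1]) = 0\} = \{X \mid \C(X,T[1]) = 0\}.$$

\begin{coro} Let $\C$ be a Hom-finite Krull-Schmidt triangulated category in which each object $X$ satisfies $X[m] \cong X$ for some $m \geq 1$. Let $T$ be a basic cluster-tilting object with $T[2] \cong T$, and suppose that $A = \Endo_{\C}(T)$ is connected and not semisimple. If $\chr\ k > 0$ or $A$ is positively graded, then $A$ is periodic.
\end{coro}

\noindent
{\it Proof.} Put $H = \C(T,-)$, and note that $H(T[1]) = 0 = H(T[-1])$. Every $A$-module has the form $HX$, where $X$ is the cone of a map in $\add(T)$ that induces a projective presentation. For any object $X$, a right $\add(T)$-approximation fits into a triangle $T_1 \rightarrow T_0 \rightarrow X \rightarrow T_1[1]$ with $T_0, T_1 \in \add(T)$. This gives an exact sequence
$$0 \rightarrow H(X[-1]) \rightarrow HT_1 \rightarrow HT_0 \rightarrow HX \rightarrow 0.$$
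By induction, $H(X[-m])$ is the direct sum of $\Omega^{2m}(HX)$ and a projective module. If $HX$ is indecomposable and nonprojective and $X[m] \cong X$, it follows that $HX \cong \Omega^{2m}(HX)$. Now apply Theorem 4.2. $\Box$

\section{Examples}

The following small examples show what the construction produces and where each hypothesis enters.

\vspace{3mm}
\noindent
{\bf Example 1.} Let $A = k\langle x,y \rangle/(x^2, y^2, xy + \xi yx)$ with $\xi \in k^\times$, graded by $\deg x = 1$ and $\deg y = -1$. The socle lies in degree $0$, so $\nu$ fixes each $A(d)$. For $h(A(d)) = d$ we have $c^+ = c^- = 1$, and we may take $R_m = A(-m)$. Then $X_m = A(2m)$ and $M_m = A(2m-1)$, and with $q = 2$ we obtain
$$f_\lambda = \left( \begin{array}{cc} x & \lambda y \\ y & x \end{array} \right).$$
If $\chr\ k \neq 2$ and $\lambda = \mu^2$, then $Y_\lambda \cong A/(x + \mu y)A \oplus A/(x - \mu y)A$. These are the modules studied by Schulz \cite{Sc}.

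\vspace{3mm}
\noindent
{\bf Example 2.} Let $A = k[x]/(x^m)$ with $m \geq 3$ and $\deg x = 1$. This grading is not inner, and yet every module is gradable. Here $c^- = 0$, so Proposition 4.1 does not apply. However, $\Omega^2S \cong S(m)$, so by Lemma 3.1 this grading cannot come from the twist. The example shows why both parts of the argument are needed.

The automorphism $x \mapsto x + x^2$ is unipotent and not inner, and it too fixes every module up to isomorphism. Thus Proposition 4.1 has no direct analogue for unipotent groups.

\vspace{3mm}
\noindent
{\bf Example 3.} Let $B$ be a connected algebra whose quiver has no oriented cycles, with its $s$ vertices numbered so that $e_iBe_j = 0$ for $i > j$. Place $e_iBe_j$ in degree $j - i$ and $e_i(DB)e_j$ in degree $s + j - i$. This is a positive grading of the trivial extension $B \oplus DB$. So Theorems 4.2 and 5.1 apply to these symmetric algebras in every characteristic, whether or not their relations are homogeneous for path length.

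\vspace{3mm}
\noindent
{\bf Problems.} (1) Is every wild symmetric algebra with periodic simple modules periodic? By Theorem 4.2, a counterexample in positive characteristic would have a nonperiodic module. \\
(2) In the setting of Theorem 5.1, can the period of $A$ be bounded in terms of the periods of its simple modules?

\section{Interpretation via derivations}

We finish with the case that we have not settled. Let $\chr\ k = 0$, and suppose that all indecomposable nonprojective $A$-modules are periodic. The unipotent automorphism $\sigma$ in Theorem 4.2 is $\exp(\partial)$ for a nilpotent derivation $\partial$, and the closure of $\langle \sigma \rangle$ is the group $\{\exp(t\partial) \mid t \in k\}$. In characteristic zero, this group lies in $\Inn(A)$ exactly when $\partial$ is an inner derivation. By Lemma 2.2(1), $A$ is therefore periodic if and only if the class of $\partial$ in $\mathrm{HH}^1(A)$ is zero.

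On the other hand, for each module $W$ the curve $t \mapsto W_{\exp(t\partial)}$ stays in the orbit of $W$, by (4.3). Its tangent vector at $t = 0$ is then a coboundary. So the class of $\partial$ is killed by the natural map $\mathrm{HH}^1(A) \rightarrow \Ext^1_A(W,W)$ for every $W$. Example 2 shows that this property alone does not make a derivation inner.

\vspace{3mm}
\noindent
{\bf Problem.} Can a nonzero class in $\mathrm{HH}^1(A)$ that vanishes on every module occur as the logarithm of the twist of $A$? Such an algebra could not be positively graded, and it would show that case (1) of Theorem 4.2 does not extend to characteristic zero.

\end{document}
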